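# Hardening of plastic composites by dilute inclusions: the tensorial laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the yield stress $\sigma_c$ of an ideally plastic von Mises host grows when a small fraction $\phi$ of harder inclusions is placed in it at random. All shear modes are kept, and the bounds are rigorous. In two dimensions the relative increase of $\sigma_c$ is of order $\phi^2$, so there is no plateau. For spheres under shear in three dimensions it is asymptotically $\phi/\ln(1/\phi)$, with prefactor one, whatever the hardness of the spheres. The dilute law is therefore neither linear nor quadratic. We also obtain the crossover to the linear mixing law at weak contrast.

## I. Introduction

Hard particles are routinely added to a plastic material to raise its yield stress. In a viscous or elastic host their dilute effect is linear in $\phi$ and follows from a single-particle problem. A plastic host can instead slip along surfaces that avoid the particles, and it is not clear that a linear term survives.

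Elasto-plastic models [1] give a direct way to study the question. With a scalar model, Tyukodi *et al.* [2] found a linear mixing law in large systems. Jagla [3] showed numerically that the answer changes when all shear modes can yield. In two dimensions he saw almost no hardening up to $\phi\simeq0.3$, and in three dimensions a roughly quadratic increase.

Other approaches leave the dilute law open. Estimates based on a linear comparison medium [4,5] are approximations; that of Ref. [4] gives the factor $1+3\phi/4+\dots$ for rigid spheres. Simulations exist for periodic and Boolean microstructures [6,7], and geometric bounds for antiplane shear [8]. The link between plastic flow and minimal paths has been developed in Refs. [9,10], and it guides our trial flows. In the tensorial problem, however, the flow is not a superposition of minimal surfaces, and lower bounds need another argument.

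Here we treat the continuum, ideally plastic version of the model of Ref. [3], with fixed thresholds and vanishing stress drops. Let the host have yield stress $1$ and the inclusions $h\in[1,\infty]$. For fixed $h>1$ we prove

$$\sigma_c-1\asymp\phi^2\quad(d=2),\qquad \sigma_c-1\sim\frac{\phi}{\ln(1/\phi)}\quad(d=3).$$

The full statements, uniform in $h$, are Eqs. (7) and (13). We are not aware of earlier matching bounds for either problem.

Section II defines the model, and Section III treats two dimensions. Section IV develops the three-dimensional compatibility relations, which are applied in Section V. Section VI contains the conclusions, and the Appendix proves two auxiliary lemmas.

## II. Limit analysis in terms of the strain rate tensor

The inclusions are unit discs or balls centered at the points $\mathbf r_i$ of a Poisson process of density $n$. Their union $I$ has volume fraction $\phi\sim\pi n$ or $4\pi n/3$. The local yield stress $\kappa$ is $h$ on $I$ and $1$ elsewhere.

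The strain rate $e$ is symmetric and traceless. We write $\gamma=2e_{xy}$ for the driven mode and $a$ for all the others, normalized so that

$$D\equiv(2\,e\!:\!e)^{1/2}=(\gamma^2+|a|^2)^{1/2}.$$

A rotation by $45^\circ$ turns this loading into that of Ref. [3]. The yield stress of the infinite sample is given by the kinematic principle of limit analysis [11],

$$\sigma_c=\inf\langle\kappa D\rangle .\tag{1}$$

Brackets denote ensemble averages. The infimum is over statistically homogeneous, integrable, compatible fields with $\langle\gamma\rangle=1$ and $\langle a\rangle=0$. For $h=\infty$ we require $e=0$ on $I$.

With $X\equiv D-\gamma\ge0$, the excess dissipation of a field is

$$\Delta\equiv\langle\kappa D\rangle-1=\langle X\rangle+(h-1)\langle D1_I\rangle .\tag{2}$$

We have $-\gamma\le X$, and the identity $|a|^2=X(D+\gamma)$ gives

$$|a|^2\le2XD,\qquad t\cdot a\le X+\tfrac12D|t|^2,\qquad X\le\frac{|a|^2}{2\gamma},\tag{3}$$

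for any $t$, the last inequality when $\gamma>0$.

In both dimensions compatibility includes

$$\partial_x\partial_y\gamma=\partial_y^2e_{xx}+\partial_x^2e_{yy}.\tag{4}$$

Fix a smooth even probability density $\rho$ supported in $[-1,1]$ and positive on $[-\frac12,\frac12]$, and put $\rho_b(x)=\rho(x/b)/b$. Test Eq. (4) with $\psi=S(x)S(y)$, where $S$ has compact support and $S'=\rho_b-\rho_{b'}$. Writing $\rho_b\rho_{b'}$ for $\rho_b(x)\rho_{b'}(y)$, we get

$$\int\gamma\,\rho_b\rho_b=\int\gamma\,(\rho_{b'}\rho_b+\rho_b\rho_{b'}-\rho_{b'}\rho_{b'})+\int(e_{xx}\psi_{yy}+e_{yy}\psi_{xx}).\tag{5}$$

The scalar model corresponds to $a=0$. In that case, letting $b'\to\infty$ in Eq. (5) and using the ergodic theorem along each axis gives $\gamma\equiv1$. Hence $\sigma_c=1+(h-1)\phi$, the mixing law of Ref. [2].

For lower bounds we look at the flow from well separated inclusions. Let $Y$ be a large power of two, and set

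$$H=Y^5,\qquad \nu=Y^{-2},\qquad nHr_0^{d-1}=\nu .$$

Constants $C,c$ are absolute and $C'$ may depend on $Y$. The symbol $o(1)$ refers to $n\to0$ at fixed $Y$, uniformly in $h$.

A *$y$-plate* of size $(r,b)$ is a box of half-thickness $b$ along $y$ and half-width $r$ along the other axes. An *$x$-plate* is its image under $x\leftrightarrow y$. A center is *selected* if neither plate of size $(2r_0,2H)$ around it contains another center. The $y$-plates of size $(r_0,H)$ around selected centers are then disjoint, and so are the $x$-plates.

For a homogeneous field $f$, define the deterministic function $\bar f$ by

$$\int\bar f\,W=\frac1n\Big\langle f\sum_{i\ \rm selected}W(\cdot-\mathbf r_i)\Big\rangle$$

for all test functions $W$. Then $\bar e$ is compatible, $\bar D=\bar\gamma+\bar X$, and $|\bar a|^2\le2\bar X\bar D$. Any plate $P$ of size $(r,b)$ with $b\ge1$ holds at most $Cb(1+r/r_0)^{d-1}$ selected centers, so

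$$\int_P\bar X\le Cb\,(1+r/r_0)^{d-1}\,\Delta/n.\tag{6}$$

The first lemma says that a flow of small excess cannot concentrate on planes that happen to meet unusually few inclusions.

**Lemma 1.** *For large $Y$ and small $n$ there are $\epsilon_Y>0$, independent of $n$, and a power of two $R\in[r_0,C'r_0]$ with the following property. If $\Delta\le\epsilon_Y$ and $R\langle|a|\rangle\le1$, then*

$$\int\bar\gamma\,W=\int W+O(1/Y)$$

*for every translate of $W=g(y)k(x,z)$. Here $\int(|g|+|g'|)\le C$, and $k$ is a fixed smooth, compactly supported probability density dilated by $R$. The same holds with $x\leftrightarrow y$. For $d=2$ the variable $z$ is omitted.*

The second lemma repairs trial flows. A *cluster* is a connected component of the union of the balls of radius $2$ around the centers.

**Lemma 2.** *Let $u$ be smooth and divergence free, and consider a cluster with $m$ centers. Suppose $|\nabla u|\le K$ on the cluster ($d=2$), or everywhere ($d=3$). Then $u$ can be modified inside the cluster, remaining divergence free, so that it is constant on the inclusions and $\int D$ grows by at most $CKm^3$.*

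Counting trees shows that the cluster of a typical center has $m>k$ with probability at most $(Cn)^k$. For small $n$, all moments of $m$ are therefore bounded.

## III. Results for two-dimensional composites

In two dimensions, for all sufficiently small $\phi$ and all $h\in[1,\infty]$,

$$\boxed{\,c\min\{\phi^2,(h-1)\phi\}\le\sigma_c-1\le C\min\{\phi^2,(h-1)\phi\}.\,}\tag{7}$$

**Lower bound.** Fix $Y$ large and suppose $\Delta\le c_0n^2$. By Eq. (3), $\langle|a|\rangle\le2\sqrt{c_0}\,n$. Since $R\le C'/n$, Lemma 1 applies when $c_0$ is small.

Use Eq. (5) for $\bar e$, with $b=\frac12$ and $b'=R$. The first integral on the right is $1+O(1/Y)$. The function $|\psi_{xx}|+|\psi_{yy}|$ is bounded by $C$ on two plates of size $(R,1)$, and by $C/R^2$ on the rest of its square support. Its translates to the selected centers therefore sum to at most $C'$. The last integral is thus at most $C'\langle|a|\rangle/n\le C'\sqrt{c_0}$ in modulus.

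For small $c_0$ the left side of Eq. (5) exceeds $\frac12$. Its weight is supported in the unit disc, so $\langle D1_I\rangle\ge cn$. Every field therefore has either $\Delta>c_0n^2$ or $\Delta\ge c(h-1)n$.

**Upper bound.** Uniform shear gives $\sigma_c-1\le(h-1)\phi$. It remains to construct a flow that is rigid on $I$ and has $\Delta\le Cn^2$.

A single wavy slip line between translating blocks would violate incompressibility, so we use a mirror pair $y=\pm f(x)$, with $f>0$ piecewise linear. Take

$$\chi=\tfrac12\big[(y-f)_++(y+f)_+\big],\qquad u=(\chi_y,-\chi_x).$$

The velocity is $(0,0)$ below the pair, $(1,0)$ above it, and $(\frac12,-\frac12f')$ in between. Each line dissipates $\frac12(1+f'^2)$ per unit length in $x$. A kink where $f'$ jumps by $[f']$ adds a vertical slip segment, which dissipates $f\,|[f']|$.

Let $L=c_1/n$. Call a site $(k,j)\in\mathbb Z\times\mathbb Z_{\ge1}$ open if no center satisfies $|x-kL|\le2L$ and $\big||y|-4j\big|\le8$. Sites are closed with probability at most $128c_1$, and their dependence has a fixed finite range. For small $c_1$ they dominate independent sites with an opening probability as close to one as we wish [12].

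The Lipschitz percolation theorem [13] then gives a smallest function $j(k)$ such that every $(k,j(k))$ is open and $|j(k+1)-j(k)|\le1$. This function is stationary, and $j(0)$ has an exponential tail.

Let $f$ interpolate linearly between the values $f(kL)=4j(k)$. Both lines stay at distance at least $4$ from all centers, and $|f'|\le4/L$. The mean dissipation per unit length, with $\kappa=1$, is at most $1+C/L^2$.

Mollify $u$ with radius $1$, which does not increase $\int D$. Only the vertical segments now strain any cluster, and there $|\nabla u|\le C/L$. Apply Lemma 2 to the clusters they meet. By the Cauchy–Schwarz inequality on each unit piece of a segment, the mean added cost per kink is at most

$$\frac CL\sum_{l\in\mathbb Z}\Pr\big(4j(0)\ge|l|-C\big)^{1/2}\le\frac CL .$$

Per unit length this is again $C/L^2$.

Finally, superpose these flows over all heights of the mirror axis, and average over the offset of the nodes $kL$. The result is homogeneous, rigid on $I$, and has the required mean strain rate. By convexity $\langle D\rangle\le1+C/L^2$, which proves Eq. (7).

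## IV. Compatibility in three-dimensional systems

Put $\Lambda=\ln(1/\phi)$. In this section we consider any field with $\Delta\le2\phi/\Lambda$. Then $R\langle|a|\rangle\le C'\Lambda^{-1/2}$, so Lemma 1 applies for small $n$.

Besides Eq. (4), the Saint-Venant relations include

$$\begin{aligned}
\partial_y\partial_z\gamma&=2\partial_y^2e_{xz}-2\partial_x\partial_ye_{yz}+2\partial_x\partial_ze_{yy},\\
\partial_z^2\gamma&=2\partial_y\partial_ze_{xz}+2\partial_x\partial_ze_{yz}-2\partial_x\partial_ye_{zz},\\
\partial_y^2e_{zz}&=2\partial_y\partial_ze_{yz}-\partial_z^2e_{yy},
\end{aligned}\tag{8}$$

and their images under $x\leftrightarrow y$. Thus every second derivative of $\gamma$, except $\partial_x^2\gamma$ and $\partial_y^2\gamma$, is a combination of second derivatives of $a$. We draw three consequences.

**Bulk averages.** Let $Q$ be the supremum of $\int\bar D$ over all unit cubes. It is finite because selected centers are separated. Let $A(b_1,b_2,b_3)$ be the convolution of $\bar\gamma$ with $\rho_{b_1}(x)\rho_{b_2}(y)\rho_{b_3}(z)$, evaluated at any fixed point. All scales are powers of two.

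Consider the change in $A$ when $b_2=b$ is doubled, with $b_1,b_3$ of order $r\ge b$. Now double $b_1$ or $b_3$ as well. The kernel of the resulting second difference is $\partial_x\partial_y\psi$ or $\partial_z\partial_y\psi$, with $|\nabla^2\psi|\le C/(rb^2)$. By Eqs. (4) and (8), this second difference is at most $C(rb^2)^{-1}\int|\bar a|$, taken over a plate of size $(Cr,Cb)$.

Sum over $r$ from $b$ to $R$, and let $s$ be the distance to the axis of the plate. The Cauchy–Schwarz inequality and Eq. (6) bound the scales $r\le r_0$ by

$$\frac C{b^2}\Big(\int\bar X\Big)^{1/2}\Big(\int\frac{\bar D}{(b+s)^2}\Big)^{1/2}\le\frac C{b^2}\Big(\frac b\Lambda\Big)^{1/2}(Qb\Lambda)^{1/2}=\frac{C\sqrt Q}b .$$

The at most $C'$ remaining scales contribute $o(1)\sqrt Q/b$. The same estimate holds with $x\leftrightarrow y$.

Doubling $b_3$ alone, with all three scales of order $b$, has kernel $\partial_z^2\psi$ with $|\nabla^2\psi|\le Cb^{-3}$, because $\rho$ is even. It changes $A$ by $o(1)\sqrt Q/b$.

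Pass from $(b,b,b)$ to $(2b,2b,2b)$ one coordinate at a time, and sum over the scales up to $R$. The differences telescope:

$$A(b,b,b)=A(R,b,R)+A(b,R,R)-A(R,R,R)+O(\sqrt Q/b).$$

By Lemma 1, the first three terms on the right add up to $1+O(1/Y)$. Taking $b=1$ and using Eq. (6) gives $Q\le C(1+\sqrt Q)$. Taking $b=Y$ next, we conclude that

$$Q\le C,\qquad A(Y,Y,Y)=1+O(1/Y)\ \text{ at every point.}\tag{9}$$

**Local test functions.** Let $w$ be smooth, compactly supported, even in $z$ and independent of $n$. Suppose that $\int w\,dx\,dz=0$ and $\int w\,dy\,dz=0$. With $\tilde w=\int w\,dz$, we can write $\tilde w=\partial_x\partial_y\psi_1$ and $w-\tilde w\rho(z)=\partial_z^2\psi_2$, where $\psi_1,\psi_2$ have compact support. Equations (4), (6), (8) and (9) then give

$$\int\bar\gamma\,w=O(\Lambda^{-1/2}).\tag{10}$$

The constant depends only on the support of $w$ and on bounds for its derivatives.

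**Radial transport.** Introduce $\mathbf p=(x/2,z)$ and $\mathbf a=(e_{xx}-e_{yy},\,2e_{xz})$, so that $|\mathbf a|\le|a|$. Equations (4) and (8), with $\operatorname{tr}e=0$, yield

$$\partial_y\nabla_{\mathbf p}\gamma=\partial_y^2\mathbf a+\partial_y\mathcal L_1a+\mathcal L_2a ,\tag{11}$$

where $\mathcal L_k$ is a constant-coefficient operator, homogeneous of order $k$ in $\nabla_{\mathbf p}$.

Let $\zeta$ be a smooth radial probability density on the unit disc, and put $\zeta_r=r^{-2}\zeta(\mathbf p/r)$. Then $r\partial_r\zeta_r=-\nabla\cdot(\mathbf p\,\zeta_r)$. Let $g(y)$ be smooth, of zero integral and supported in $[-Y,Y]$. Testing Eq. (11) with $\mathbf p\,\zeta_r\int_{-\infty}^yg$ gives, for $r\ge1$,

$$r\partial_r\!\int g\,\zeta_r\bar\gamma\,d\mathbf p\,dy=-\!\int g'\zeta_r\,\mathbf p\cdot\bar{\mathbf a}\,d\mathbf p\,dy+O\Big(\frac{C'}{r^2}\int_{|\mathbf p|\le r,\,|y|\le Y}|\bar a|\Big).\tag{12}$$

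The remainder, integrated with $dr/r$ from $H$ to $R$, is at most $C'\int|\bar a|/(H+|\mathbf p|)^2$ over a plate of size $(2R,Y)$. By Eqs. (6) and (9) this is $o(1)$.

## V. Results for three-dimensional composites

In three dimensions, as $\phi\to0$ and uniformly in $h\in[1,\infty]$,

$$\boxed{\,\sigma_c=1+\frac\phi\Lambda\big[\lambda(2-\lambda)+o(1)\big],\qquad\lambda=\min\Big\{1,\frac{(h-1)\Lambda}2\Big\}.\,}\tag{13}$$

For $\lambda<1$ the leading term is the mixing law $(h-1)\phi$, reduced by $(h-1)^2\phi\Lambda/4$. Once $h-1$ reaches $2/\Lambda$, further hardness has no effect at this order.

### A. Upper bound

We share the imposed shear equally between slip planes normal to $y$ and to $x$, and bend both families around each sphere. For this construction only, select centers with $H=10$ and $nr_0^2=\Lambda^{-4}$. A fraction $O(\Lambda^{-4})$ of the centers is not selected.

Set $\alpha=\min\{1,\,1-\lambda/2+\Lambda^{-2}\}$. Let $T(y)$ equal $y/\alpha$ for $|y|\le\alpha$, $\operatorname{sgn}y$ for $\alpha\le|y|\le1$, and $y$ otherwise. Transport the uniform density by $y\mapsto y+s\,(T(y)-y)$, for $0\le s\le1$. This is displacement interpolation [14].

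Write the transported density as $1+U_y(s,y)$, with $U$ odd in $y$ and compactly supported. The density is at least $\alpha$, and at $s=1$ it equals $\alpha$ for $|y|<1$. The action is

$$\iint\frac{U_s^2}{1+U_y}\,ds\,dy=\int(T-y)^2dy=\tfrac23(1-\alpha)^2 .$$

The integrand is convex. For any fixed $\eta>0$ we can therefore dilate slightly and mollify, increasing the action by at most $\eta$. This makes $U$ smooth and constant in $s$ near both ends, and preserves the properties above. Constants in this subsection may depend on $\eta$.

Let $s(\mathbf p)$ equal $1$ for $|\mathbf p|\le\Lambda^2$ and $0$ for $|\mathbf p|\ge r_0/4$, and be linear in $\ln|\mathbf p|$ in between. The logarithmic range is $\Lambda_1\sim\Lambda/2$. Put $\chi=\int_{-\infty}^yU(s(\mathbf p),y')\,dy'$.

To the flow $\frac12(y,x,0)$ add, at every selected center, the corrector $(\chi_y,-\chi_x,0)$ and its image under $x\leftrightarrow y$. The total flow is divergence free and has bounded gradient. Inside a selected sphere it is a uniform shear with $\gamma=2\alpha-1$. At most one corrector of each family acts at any point, so $\gamma\ge2\alpha-1-O(\Lambda^{-5})\ge\Lambda^{-2}$ everywhere.

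Where only one corrector acts,

$$\gamma=1+U_y+O(\Lambda^{-5}),\qquad|a|^2=U_s^2|\nabla_{\mathbf p}s|^2+\chi_{xz}^2 ,$$

and the last term integrates to $o(1/\Lambda)$. We use $X\le|a|^2/2\gamma$ and the volume element $dV=2\,d\mathbf p\,dy$. Each corrector then contributes to $\int X$ at most $2\pi/\Lambda_1$ times the action, plus $o(1/\Lambda)$.

Where two correctors act, $X\le C\Lambda^2(|a_1|^2+|a_2|^2)$. Each $|a_k|$ is at most $C/(\Lambda|\mathbf p|)$ and vanishes for $|\mathbf p|<\Lambda^2$. The two correctors of one sphere meet only near its $z$ axis, at a cost $C\int_{\Lambda^2/2}^\infty dz/z^2=O(\Lambda^{-2})$. Correctors of different spheres cost on average $C\Lambda^2\cdot\Lambda^{-1}\cdot nr_0^2=O(\Lambda^{-3})$ per sphere, by the independence of Poisson points. Altogether

$$\langle X\rangle\le\frac\phi\Lambda\big[\lambda^2+O(\eta)+o(1)\big].$$

If $\lambda<1$, the inclusions add $(h-1)\phi\,[1-\lambda+o(1)]=(\phi/\Lambda)[2\lambda(1-\lambda)+o(1)]$.

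If $\lambda=1$, we make the flow rigid on $I$. At a selected sphere, subtract $2\alpha-1=2\Lambda^{-2}$ times a fixed divergence-free field that equals $\frac12(y,x,0)$ on the sphere and is supported within radius $2$. Treat all other clusters by Lemma 2. The total added cost is $O(n\Lambda^{-2})$.

In both cases, letting $\eta\to0$ gives the upper bound in Eq. (13).

### B. Lower bound

We may assume $\Delta\le2\phi/\Lambda$, and we return to the selection of Section II. The test function is the potential dual to the transport above. For $0\le\theta\le1$, let

$$F(\theta,y)=\begin{cases}\dfrac\lambda4-\dfrac{\lambda y^2}{2(2-\lambda\theta)},&|y|\le1-\lambda\theta/2,\\[2mm]\dfrac{(1-|y|)^2}{2\theta},&1-\lambda\theta/2<|y|\le1,\end{cases}$$

and $F=0$ for $|y|>1$. This function is Lipschitz, and direct calculation gives

$$F_\theta+\tfrac12F_y^2=0,\qquad M(\theta)\equiv\int F\,dy=\frac\lambda3-\frac{\lambda^2\theta}{12}.$$

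Moreover, $F(0,y)=\lambda(1-y^2)_+/4$ is the marginal of the function $\beta$ equal to $\lambda/4\pi$ on the unit ball and zero outside.

To smooth these functions, replace $F$ by $q^2F(\theta,y/q)$ with $q=1-1/Y$, and shrink the ball to radius $q$. Then convolve $\beta$ with a radial mollifier of radius $1/Y$, and $F$ with the marginal of that mollifier. We keep the names $F,\beta,M$. By Jensen's inequality $F_\theta+\frac12F_y^2\le0$. Both the $x$ and $y$ marginals of $\beta$ are still $F(0,\cdot)$, and $M$ changes by $O(1/Y)$.

Put $r=He^{\Lambda_0\theta}$, where $\Lambda_0=\ln(r_0/4H)\sim\Lambda/2$, and define

$$G=F-M(\theta)\rho_Y(y),\qquad\Phi(\theta)=\int G\,\zeta_r\,\bar\gamma\,d\mathbf p\,dy .$$

Since $\int G\,dy=0$, Eq. (12) applies and gives

$$\Phi(1)-\Phi(0)=\int_0^1\!\!\int G_\theta\zeta_r\bar\gamma\,d\mathbf p\,dy\,d\theta+\frac{\Lambda_0}{4\pi}\int\mathbf t\cdot\bar{\mathbf a}\,dV+o(1),\tag{14}$$

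where $\mathbf t=-2\pi\mathbf p\int_0^1G_y\zeta_r\,d\theta$. Because $\zeta$ is radial, $\int_0^1|\mathbf p|^2\zeta_r\,d\theta\le1/(2\pi\Lambda_0)$. Hence

$$|\mathbf t|^2\le\frac{2\pi}{\Lambda_0}\int_0^1G_y^2\zeta_r\,d\theta,\qquad|\mathbf t|\le\frac{C\,1_{|y|\le Y}}{\Lambda(H+|\mathbf p|)}.\tag{15}$$

Let $\Phi^*$ denote the mirror quantity, with $x\leftrightarrow y$. We add Eq. (14) to its mirror image and estimate the terms in turn.

**Outer end.** Continue Eq. (12) from $r_0/4$ to $R$ with $g=G(1,\cdot)$ fixed. The change is at most $C'r_0^{-1}\int|\bar a|=o(1)$, the integral being over a plate of size $(2R,Y)$. Lemma 1 then shows that $\Phi(1)$ and $\Phi^*(1)$ are $O(1/Y)+o(1)$.

**Inner end.** Add the weights defining $\Phi(0)$ and $\Phi^*(0)$, subtract $\beta$, and add $M(0)\rho_Y(x)\rho_Y(y)\rho_Y(z)$. The result is even in $z$, and both of its marginals vanish. Equations (9) and (10) give

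$$\Phi(0)+\Phi^*(0)=\int\beta\bar\gamma-M(0)+O(1/Y)+o(1).\tag{16}$$

**Transport terms.** Let $t_1$ and $t_2$ be the sums of the two families of fields $\mathbf t$ over the selected centers, regarded as vectors dual to $a$. Within each family the supports are disjoint. By Eq. (3),

$$\langle(t_1+t_2)\cdot a\rangle\le\langle X\rangle+\tfrac12\langle D|t_1|^2\rangle+\tfrac12\langle D|t_2|^2\rangle+\langle D|t_1||t_2|\rangle.\tag{17}$$

We may replace $\bar\gamma$ by $\bar D$ in the $G_\theta$ term of Eq. (14), at a cost $o(1)$ by Eq. (6). By Eq. (15), that term and the corresponding quadratic term of Eq. (17) together contribute at most

$$\int_0^1\!\!\int\big(G_\theta+\tfrac12G_y^2\big)\zeta_r\bar D\,d\mathbf p\,dy\,d\theta .$$

The inequality for $F$ implies

$$G_\theta+\tfrac12G_y^2\le-M'(\theta)\rho_Y(y)+CY^{-2}1_{|y|\le Y}.$$

Since $r\ge Y^5$, convolving $\zeta_r$ at scale $Y$ changes it by a negligible amount. Equation (9) therefore gives $\int\rho_Y\zeta_r\bar D\,d\mathbf p\,dy=1+O(1/Y)+o(1)$. Each family thus contributes at most

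$$M(0)-M(1)+O(1/Y)+o(1).\tag{18}$$

**Crossing of the two families.** We must show that the last term of Eq. (17) is small. At fixed $z$, the $y$-plate of center $i$ and the $x$-plate of center $j$ (possibly $j=i$) carry nonzero fields together only on a square $\Sigma$ of half-side $Y$, centered at $(x_j,y_i)$. The concentric squares $\Sigma^+$ of half-side $H$ are disjoint for different pairs.

Equation (5), with $b=2Y$ and $b'=H$, together with $-\gamma\le X$, gives

$$\int_\Sigma D\le\frac{CY}H\int_{\rm arms}D+C'\int_{\Sigma^+}(|a|+X).\tag{19}$$

The arms are the two central strips of half-width $2Y$ in $\Sigma^+$.

Let $T_1$ equal $1/[\Lambda(H+|\mathbf p|)]$ on each selected $y$-plate of size $(r_0,H)$ and zero elsewhere, and define $T_2$ likewise on the $x$-plates. Both vary only by a bounded factor over $\Sigma^+$. Multiply Eq. (19) by $\min(T_1,T_2)^2$ and sum over the pairs. Bound this weight by $T_1^2$ on the horizontal arm and by $T_2^2$ on the vertical arm.

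By Eq. (9), the mean of $DT_k^2$ over the slabs of half-thickness $2Y$ is at most $CYn/\Lambda$. Also

$$\langle|a|T_k^2\rangle\le\big(2\langle X\rangle\langle DT_k^4\rangle\big)^{1/2}=o(n/\Lambda),\qquad\langle XT_k^2\rangle=o(n/\Lambda).$$

It follows that

$$\langle D\min(|t_1|,|t_2|)^2\rangle\le\Big[\frac{CY^2}H+o(1)\Big]\frac n\Lambda,\qquad\langle D|t_k|^2\rangle\le\frac{CYn}\Lambda .$$

With $H=Y^5$, the Cauchy–Schwarz inequality gives

$$\langle D|t_1||t_2|\rangle\le\Big[\frac CY+o(1)\Big]\frac n\Lambda.\tag{20}$$

**The bound.** Collecting the outer estimate and Eqs. (14), (16), (17), (18) and (20), we obtain

$$2M(1)-M(0)\le\frac{\Lambda_0}{4\pi n}\langle X\rangle+\int\beta\bar D+\frac CY+o(1).$$

The left side is $\lambda(2-\lambda)/6+O(1/Y)$. Since $\beta\le\lambda/4\pi\le(h-1)\Lambda/8\pi$, we have

$$\int\beta\bar D\le\frac{\Lambda}{8\pi n}(h-1)\langle D1_I\rangle ,$$

and for $h=\infty$ this integral vanishes. By Eq. (2),

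$$\frac{\lambda(2-\lambda)}6\le\frac{\Lambda\,\Delta}{8\pi n}+\frac CY+o(1).$$

Let $n\to0$ and then $Y\to\infty$. Since $\phi\sim4\pi n/3$, this is the lower bound in Eq. (13).

## VI. Conclusions

In shear, dilute hard inclusions produce no linear hardening of an ideally plastic host. The linear term of the scalar model, or of an estimate such as that of Ref. [4], vanishes asymptotically once the slip surfaces can bend.

In two dimensions a slip line turns by an angle of order $\phi$ every distance $1/\phi$, which costs $\phi^2$. Since $\sigma_c$ cannot decrease when inclusions are added, Eq. (7) excludes an exact plateau. In three dimensions the deflection around each sphere relaxes logarithmically, giving $\phi/\ln(1/\phi)$. This is asymptotically much larger than the quadratic behavior suggested by the simulations of Ref. [3].

These results concern the continuum, ideally plastic model in the dilute limit. They do not describe the lattice dynamics of Ref. [3] at finite stress drops, and the corrections to Eq. (13) may be appreciable at practical concentrations. We have not determined the prefactor in two dimensions.

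## Appendix

### Rare sets carry little slip

Tile space by equal boxes with a uniformly random origin, and let $\mu\ge1$ be the ratio of the longer to the shorter of their $x$ and $y$ sides. Let $\mathcal B$ be a random union of boxes, jointly homogeneous with $e$. Suppose that, given the grid, any $m$ distinct boxes all belong to $\mathcal B$ with probability at most $p^m$.

We claim that for each $\epsilon>0$, if $p$ is small enough depending only on $\epsilon$, then

$$\langle D1_{\mathcal B}\rangle\le\epsilon\langle D\rangle+\epsilon\mu\langle|a|\rangle+4\langle X\rangle.\tag{A1}$$

The decomposition of $\mathcal B$ into islands used below is that of Ref. [15]. Measure lengths in box units. For large $J$, set $J_k=J(k+1)^2$, $L_0=10$ and $L_{k+1}=e^{J_k}L_k$. Let $\mathcal B_0$ be the set of centers of the boxes of $\mathcal B$. A point of $\mathcal B_k$ belongs to $\mathcal B_{k+1}$ if another point of $\mathcal B_k$ lies at a distance in $(L_k,L_{k+1}/10]$.

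By induction, membership in $\mathcal B_k$ is witnessed by $2^k$ distinct points of $\mathcal B_0$ within distance $L_k/5$. The number of possible witness sets obeys $N_{k+1}\le CL_{k+1}^dN_k^2$, so $N_k\le e^{CJ2^k}$. For small $p$, the probability that a given box survives to level $k$ therefore tends to zero.

The set $\mathcal B_k\setminus\mathcal B_{k+1}$ splits into islands of diameter at most $L_k$, separated by more than $L_{k+1}/10$. Let $\mathbf q$ be the lexicographically first point of an island. Choose a cutoff $\omega_{\mathbf q}\in[0,1]$ equal to $1$ within distance $2L_k$ of $\mathbf q$ and to $0$ beyond $L_{k+1}/20$. Taking it smooth in the logarithm of the distance, we have $|\mathbf r-\mathbf q|^j|\nabla^j\omega_{\mathbf q}|\le C/J_k$ for $j=1,2$.

Then $\psi_{\mathbf q}=(x-q_x)(y-q_y)\,\omega_{\mathbf q}$ satisfies

$$\partial_x\partial_y\psi_{\mathbf q}=\omega_{\mathbf q}+O(1/J_k),\qquad\partial_x^2\psi_{\mathbf q},\ \partial_y^2\psi_{\mathbf q}=O(1/J_k).$$

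The supports within one level are disjoint.

Start at a level $k_*$ and proceed downwards. Keep an island only if the cutoffs already kept at higher levels sum to less than $2$ at $\mathbf q$. That sum varies by at most $C/J\le1$ over the support of $\omega_{\mathbf q}$. The total $\Omega$ of the kept cutoffs is therefore at most $4$ everywhere, and at least $1$ on the boxes of $\mathcal B_0\setminus\mathcal B_{k_*+1}$.

Test Eq. (4) with the sum of the kept $\psi_{\mathbf q}$, and restore the units. Since $\sum_k1/J_k\le C/J$,

$$\langle D\Omega\rangle=\langle\gamma\Omega\rangle+\langle X\Omega\rangle\le\frac CJ\big(\langle D\rangle+\mu\langle|a|\rangle\big)+4\langle X\rangle .$$

Letting $k_*\to\infty$ proves Eq. (A1), because $D$ is integrable.

### Proof of Lemma 1

Let $Z_S$ count the unselected centers in a bounded set $S$. Two conflicting centers share a cell in at least one of $2^{d+1}$ auxiliary grids. These have cells of sides $4r_0$ and $4H$, in either orientation, and are shifted by half a side along any set of axes. A cell holds $4^d\nu$ centers on average.

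For one such cell, let $v$ be the mean number of centers in its intersection with $S$, and let $Z$ count those that are not alone in the cell. For fixed $\tau$, the Poisson law gives $\langle e^{\tau Z}\rangle\le1+C_\tau v\nu$. Independence of the cells and Hölder's inequality over the grids yield

$$\langle e^{Z_S}\rangle\le e^{C\nu n|S|}.\tag{A2}$$

Now tile space by boxes of thickness $\nu$ along $y$ and side $\ell$ along the other axes. Their mean count is $N=n\nu\ell^{d-1}$, a large number to be fixed below. Take $R$ to be a power of two in $[\ell/\nu,2\ell/\nu]$.

Call a box bad if its count differs from $N$ by more than $N/Y$, or if it holds more than $N/Y$ unselected centers. Among $m$ bad boxes, at least half are bad for the same reason. Poisson tail bounds and Eq. (A2) show that $m$ given boxes are all bad with probability at most $p^m$, where $p\to0$ as $N\to\infty$ at fixed $Y$.

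Let $\mathcal N(\mathbf r)$ be the number of selected centers in the box containing $\mathbf r$, divided by $N$. On good boxes $|\mathcal N-1|\le2/Y$. On all boxes $\mathcal N\le CH/\nu^2$, by the separation of the selected centers. This last bound does not depend on $N$.

Choose $N$ so large that Eq. (A1) holds with $\epsilon=\nu^2/(HY)$, and set $\epsilon_Y=\epsilon$. Here $\mu=\ell/\nu\le R$. The hypotheses of the lemma then give

$$\langle D\,|\mathcal N(\cdot-\mathbf v)-1|\rangle\le C/Y\quad\text{for every shift }\mathbf v.\tag{A3}$$

Let $W^{\rm osc}$ be the largest variation of $W$ under displacements within a box. For the kernels of the lemma, $\int W^{\rm osc}\le C\nu$. Also

$$\Big|\frac1n\sum_{i\ \rm selected}W(\cdot-\mathbf r_i)-W*\mathcal N\Big|\le W^{\rm osc}*\mathcal N .$$

Multiplying by $\gamma$, averaging, and using Eq. (A3) with $\langle\gamma\rangle=1$ proves the lemma.

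### Proof of Lemma 2

Place the origin at a center of the cluster. On the cluster we can write $u-u(0)=\operatorname{curl}\mathbf A$, with $|\mathbf A|+|\nabla\mathbf A|\le CKm^2$. For $d=3$, take

$$\mathbf A(\mathbf r)=\int_0^1s\,[u(s\mathbf r)-u(0)]\times\mathbf r\,ds .$$

For $d=2$, take the stream function minus its affine part at the origin, and integrate along paths of length at most $Cm$ inside the cluster.

Mollify, with radius $\frac12$, the indicator of the union of the balls of radius $\frac32$ around the centers of the cluster. This gives a cutoff $\omega$ that equals $1$ on the inclusions, is supported in the cluster, and has uniformly bounded derivatives.

The field $u-\operatorname{curl}(\omega\mathbf A)$ is divergence free and constant on the inclusions. Its gradient differs from $\nabla u$ by at most $CKm^2$, on a set of volume at most $Cm$. This proves the lemma.
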